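# Horizon-absorbed energy flux in circularized, nonspinning black-hole binaries at fractional fourth post-Newtonian order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the energy flux absorbed by each hole of a circularized, nonspinning binary, for any mass ratio, beyond the fractional first post-Newtonian (1PN) result of Taylor and Poisson. In terms of a suitable invariant radius, the $n$PN coefficient ($n\le4$) is a polynomial of degree $n$ in the mass fraction. We fix these polynomials from (i) the geodesic tidal field, (ii) its self-force correction, (iii) the test-mass flux and (iv) an exact static solution in which a black hole is chased by a negative mass. The 2PN and 3PN terms are obtained completely, and half-integer terms vanish through 4.5PN. At 4PN one coefficient remains free. It multiplies precisely the term produced by shifting the time on the horizon by a multiple of the hole's mass, so the flux is determined up to that choice. The result replaces the test-mass fits in the effective-one-body flux of Nagar and Akcay by mass-ratio-dependent analytical coefficients.

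## I. Introduction

Waveform models for coalescing black holes, notably those of the effective-one-body (EOB) approach [1], must account for all the energy lost by the orbit. Part of it crosses the two horizons. For nonspinning holes this part is four post-Newtonian (PN) orders smaller than the flux at infinity. We count PN orders of the absorbed flux from its own leading term.

The test-mass limit is well understood. The leading result of Poisson and Sasaki [2] has been extended by some eighteen orders [3,4] and resummed in several ways [5].

Much less is known for comparable masses. Alvi [6] found the leading term, and Taylor and Poisson [7] the 1PN correction. Later work reached 1.5PN order for spinning holes [8] and treated noncircular and precessing orbits [9], without adding a term to the nonspinning circular flux. Conservative tidal effects are known at 2PN and 3PN order [10,11], but absorption also involves the dynamical and nonlinear response of the horizon. To our knowledge, 1PN is still the best published accuracy.

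Nagar and Akcay [12] factorized the absorbed flux within the EOB framework and found that about four PN orders are needed in the strong field. They took the 2PN, 3PN and 4PN coefficients from a fit to test-mass data, independently of the mass ratio.

The purpose of this paper is to derive those coefficients for any mass ratio. The result is Eqs. (30)–(32). It builds on three earlier ideas:

1. Polynomial dependence on the masses lets limiting cases determine the general one, as in the scattering method of Refs. [13,14]. Bini and Damour [15] noticed the low degree of the 2PN tidal invariants in the mass fraction.
2. A positive and a negative mass can accelerate together in an exactly known spacetime [16].
3. The growth of a horizon is determined by its shear [17].

The paper is organized as follows. Section II collects the published results that we use. Section III derives the mass dependence of the flux, and Sec. IV solves the static limit. Section V gives the flux and its EOB representation, and Sec. VI our conclusions. We set $G=c=1$ and work with formal matched asymptotic expansions, as is usual in PN theory.

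## II. Absorbed energy flux: known analytical results

Let the holes have irreducible masses $m_A,m_B$, and set $M=m_A+m_B$, $X=m_A/M$, $Y=m_B/M$, $\nu=XY$. Both spins vanish at the instant considered. With $\Omega$ the orbital frequency and $H=Mh$ the total energy, define

$$x=(M\Omega)^{2/3},\qquad y=(H\Omega)^{2/3}.\tag{1}$$

The variable $y$ is the $\hat{\hat x}$ of Ref. [12]. Let $z_A=d\tau/dt$ be the redshift of $A$, and $\psi\Omega$ the precession rate of a gyroscope carried by $A$. In the local inertial frame of $A$ the tidal field turns with proper angular velocity

$$\omega=\Omega(1-\psi)/z_A.\tag{2}$$

As in Refs. [7,12], the absorbed flux is $F^H=F_A+F_B$, with $F_A=dm_A/d\tau$. Exchanging $X$ and $Y$ gives $F_B$. The Taylor–Poisson result is

$$F_A=\tfrac{32}{5}X^6Y^2x^9\left[1+(3-3X+4X^2)x+O(x^2)\right].\tag{3}$$

We write $L=\gamma_E+\ln(4\sqrt x)$. At our accuracy, $x$ in $L$ may be replaced by the expansion variable in use.

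*Test-mass limit.* For $X\to1$, the bracket in Eq. (3) is [3,4]

$$\begin{aligned}
1&+4x+\tfrac{172}{7}x^2+\left(\tfrac{1272989}{11025}+\tfrac{16}{3}\pi^2-\tfrac{1712}{105}\ln2x\right)x^3\\
&+\left(\tfrac{10859497}{22050}+\tfrac{52}{3}\pi^2-\tfrac{5564}{105}\ln2x-\tfrac{1024}{15}L\right)x^4+\dots
\end{aligned}\tag{4}$$

*Small-hole limit.* The leading heating law in terms of the quadrupolar tidal moments is [18]

$$F_A=\tfrac{16}{45}m_A^6\left(\dot{\mathcal E}_{ij}\dot{\mathcal E}^{ij}+\dot{\mathcal B}_{ij}\dot{\mathcal B}^{ij}\right).\tag{5}$$

On a circular orbit the bracket equals $2\omega^2[(\lambda_3-\lambda_1)^2+\lambda_B^2]$. Here $\lambda_1,\lambda_3$ are the radial and tangential electric eigenvalues, and $\lambda_B$ is the magnetic one. Put $q=m_A/m_B$ and $\bar x=(m_B\Omega)^{2/3}$, and write

$$m_B^2(\lambda_3-\lambda_1)=3\bar x^3\hat{\mathcal E},\qquad m_B^2|\lambda_B|=3\bar x^{7/2}\hat{\mathcal B}.$$

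The self-force eigenvalues [15,19] give $\hat{\mathcal E}=\hat{\mathcal E}_0+q\hat{\mathcal E}_1+O(q^2)$, and likewise for $\hat{\mathcal B}$, with

$$\begin{aligned}
\hat{\mathcal E}_0&=\frac{1-2\bar x}{1-3\bar x},\qquad \hat{\mathcal B}_0=\frac{\sqrt{1-2\bar x}}{1-3\bar x},\\
\hat{\mathcal E}_1&=-1-\tfrac56\bar x+\tfrac{33}{8}\bar x^2+\left(\tfrac{1165}{1024}\pi^2-\tfrac{519}{16}\right)\bar x^3
+\left(\tfrac{1373269}{28800}+\tfrac{4015}{3072}\pi^2-\tfrac{256}{3}L\right)\bar x^4+\dots,\\
\hat{\mathcal B}_1&=-\tfrac23-\bar x-\tfrac{59}{12}\bar x^2+\left(\tfrac{41}{48}\pi^2-\tfrac{2761}{72}\right)\bar x^3+\dots
\end{aligned}\tag{6}$$

*Conservative dynamics.* The 4PN EOB potential, as a function of the inverse EOB radius $u_e$, is [20]

$$A=1-2u_e+\nu\left(2u_e^3+\alpha_4u_e^4+\alpha_5u_e^5\right)+\left(\tfrac{41}{32}\pi^2-\tfrac{221}{6}\right)\nu^2u_e^5,\tag{7}$$

with $\alpha_4=\frac{94}{3}-\frac{41}{32}\pi^2$ and $\alpha_5=\frac{2275}{512}\pi^2-\frac{4237}{60}+\frac{128}{5}L$.

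The spin-orbit binding energy [14,21] is related to $\psi$ by $\delta H=-\frac23\Omega S_A\,x\,d\psi/dx$, where $S_A$ is a small aligned spin. It gives $\psi=\sum\psi_nx^n$, with

$$\begin{aligned}
\psi_1&=\tfrac32Y+\tfrac12\nu,\qquad
\psi_2=\left(\tfrac98-\tfrac54\nu\right)Y+\tfrac{15}{8}\nu-\tfrac1{24}\nu^2,\\
\psi_3&=\left(\tfrac{27}{16}-\tfrac{39}{4}\nu+\tfrac5{16}\nu^2\right)Y+\tfrac{81}{16}\nu-\tfrac{55}{16}\nu^2-\tfrac1{48}\nu^3,\\
\psi_4&=\left(\tfrac{405}{128}-\tfrac{1695}{64}\nu+\tfrac{1109}{64}\nu^2+\tfrac{25}{864}\nu^3\right)Y+\tfrac{1755}{128}\nu\\
&\quad-\left(\tfrac{9509}{384}+\tfrac{29}{64}\pi^2\right)\nu^2+\tfrac{631}{192}\nu^3-\tfrac{35}{10368}\nu^4.
\end{aligned}\tag{8}$$

## III. Mass dependence of the absorbed flux

### A. Local heating law

The horizon of $A$ is determined by $m_A$ and by the tidal moments on its worldline [18,22]. Hence $F_A$ is a sum of scalar monomials in these moments and their time derivatives. Dimensional analysis fixes the power of $m_A$ in each coefficient, up to logarithms.

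The area grows as the square of the shear, and stationary tides leave a nonrotating horizon shear-free. Each monomial therefore contains at least two moments and two time derivatives. (A rigid rotation induced by the tides at zero spin is quadratic in them and lies beyond our order.)

The terms of order $m_A^6$ are those of Eq. (5). At order $m_A^7$, rotation invariance and parity allow only the total derivatives of the two terms in Eq. (5), which vanish on a circular orbit. Higher multipoles, dynamical corrections and cubic terms start at $m_A^8$. We shall not need their separate coefficients.

### B. Expansion in the two masses

Through 4PN order, the near-zone metric consists of an instantaneous time-even part, a tail, and radiation reaction [23]. We defer the last two to Sec. III D.

In harmonic coordinates the first part is a Poincaré-covariant functional of the worldlines. At each order it is polynomial in the masses and in the time derivatives of the positions. Inverse powers of $M$ arise only on passing to the center-of-mass frame, so we avoid that frame.

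Fix an instant, and boost so that $A$ is at rest at the origin, with $B$ at $x^1=d$. The boost is orthogonal to the separation, so it preserves $d$ and the simultaneity of the two positions. The helical Killing vector becomes a multiple of

$$K=\partial_t+g\,(x^1\partial_t+t\,\partial_1)+w\,(x^1\partial_2-x^2\partial_1).\tag{9}$$

Both worldlines are orbits of $K$. All time derivatives of the positions are thus power series in $gd$ and $wd$. In particular, the accelerations along the axis are $g$ for $A$ and $[g(1+gd)-w^2d]/(1+gd)^2$ for $B$.

The transverse equations of motion hold by symmetry. The axial ones are even in $w$ and read

$$gd=\frac{m_B}{d}+\dots,\qquad gd-w^2d^2=-\frac{m_A}{d}+\dots,\tag{10}$$

where the dots have higher degree in $m_A/d$, $m_B/d$, $gd$ and $w^2d^2$. These equations determine $gd$ and $w^2d^2$ uniquely as formal power series in $m_A/d$ and $m_B/d$. The solution holds for masses of either sign.

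It follows that every dimensionless local scalar even in $w$ is such a series. Also, $\omega/w$ is a series starting with 1.

The coefficients may contain logarithms. Ultraviolet logarithms at $B$ are removed by a shift of its worldline, and infrared ones combine with the tail [23]. The renormalization scale at $A$ cancels against that in the heating law. Only $\ln(m_A/d)$ survives in the local part of the flux.

### C. An invariant radius

The ratio $z_A/z_B$ does not depend on the normalization of $K$, so it is one of these series. We define a radius $r$ by

$$\frac{z_A}{z_B}=\frac{X+Ys}{Y+Xs},\qquad s=\sqrt{1-3u},\qquad u=\frac Mr.\tag{11}$$

With $a=m_A/r$ and $b=m_B/r$, so that $u=a+b$, this is

$$\frac{z_B-z_A}{z_B+z_A}=\tfrac34(b-a)\left(1+\tfrac32u+\tfrac{45}{16}u^2+\dots\right).\tag{12}$$

The left side is antisymmetric in the masses, hence divisible by $m_B-m_A$, and starts with $\frac34(m_B-m_A)/d$. Cancelling this factor shows that $d/r$ is a series starting with 1. We may therefore expand in $a$ and $b$.

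Every tidal moment is divisible by $m_B$, and every time derivative supplies a factor $\omega$. Sections III A and III B then give

$$F_A=\tfrac{32}{5}a^6b^2\,\omega^2r^2\,\Phi,\qquad
\Phi=\sum_{n=0}^{4}\sum_{k=0}^{n}c_{nk}\,a^ku^{n-k}+\Phi_{\rm tail}+\dots\tag{13}$$

The $c_{nk}$ are numbers or polynomials in $\Lambda=\ln2a$. Since $a=Xu$, the $n$PN term has degree $n$ in $X$.

To relate $u$ to the frequency we use the first law [24], $z_A=\partial H/\partial m_A$ at fixed angular momentum $P_\varphi$. The EOB energy is

$$H^2=m_A^2+m_B^2+2m_Am_B\hat H_{\rm eff},\qquad \hat H_{\rm eff}^2=A\,(1+j^2u_e^2),$$

with $j=P_\varphi/(m_Am_B)$. Let $\tilde A=A+u_eA'/2$ and $W=\nu\,\partial_\nu A/(2\sqrt{\tilde A})$. On circular orbits one has $\hat H_{\rm eff}=A/\sqrt{\tilde A}$, $y^3=-u_e^3A'/2$ and

$$hz_A=X+Y\sqrt{\tilde A}+Y(Y-X)W.$$

Comparison with Eq. (11) gives

$$s=\frac{\sqrt{\tilde A}+(1-2\nu)W}{1-2\nu W},\qquad hz_A=(1-2\nu W)(X+Ys).\tag{14}$$

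Inserting Eq. (7), we find $u=u_e(1-\frac73\nu u_e^2+\dots)$ and

$$y=u\left\{1+\tfrac43\nu u^2+\left(\tfrac23\alpha_4\nu-2\nu^2\right)u^3+\left[\tfrac23\alpha_5\nu+\left(\tfrac43-2\alpha_4\right)\nu^2\right]u^4\right\}.\tag{15}$$

The relation $x=yh^{-2/3}$ gives

$$\frac xy=1+\tfrac{\nu}{3}y+\left(\tfrac29\nu^2-\tfrac\nu4\right)y^2+\left(\tfrac{14}{81}\nu^3+\tfrac{\nu^2}{3}-\tfrac98\nu\right)y^3-\left[\tfrac{225}{64}\nu+O(\nu^2)\right]y^4.\tag{16}$$

Equations (2), (8), (14) and (16) then yield

$$\begin{aligned}
\frac{(M\omega)^2}{y^3}={}&1-\nu y-\tfrac{15}{4}\nu y^2+\nu\left(8Y-\tfrac{81}{8}+\tfrac{21}{2}\nu\right)y^3\\
&+\nu\left[(39-2\alpha_4-8\nu)Y-\tfrac{1755}{64}+\left(\tfrac{2159}{48}+\tfrac{29}{32}\pi^2+2\alpha_4\right)\nu-8\nu^2\right]y^4.
\end{aligned}\tag{17}$$

With Eq. (15), this becomes

$$\begin{aligned}
\omega^2r^2={}&u-ab+\tfrac14abu+abu\left[\left(2\alpha_4-\tfrac{81}{8}\right)u+8b\right]-\tfrac56a^2b^2\\
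&+abu^2\left[\left(2\alpha_5-\tfrac{1755}{64}\right)u+(39-2\alpha_4)b\right]\\
&+a^2b^2\left[\left(\tfrac{469}{16}+\tfrac{29}{32}\pi^2-\tfrac{20}{3}\alpha_4\right)u-8b\right].
\end{aligned}\tag{18}$$

All inverse powers of $M$ have cancelled, as Sec. III B requires.

### D. Tail and radiation reaction

The 4PN tail acts as a Newtonian potential [25],

$$U=-\tfrac45Mx^ix^j\int_0^\infty dt'\,\ln\frac{t'}{2d}\;I^{(7)}_{ij}(t-t'),$$

where $I_{ij}$ is the mass quadrupole. A different constant in the logarithm changes only the local part.

In corotating center-of-mass coordinates, the time-even part of $U$ is $\frac12\kappa_t[(x^1)^2-(x^2)^2]$, with $\kappa_td^2=-\frac{256}{5}\nu u^5L$. At fixed $d$ it changes $\Omega^2$ by $-\kappa_t$. The resulting changes of $\frac12v_A^2$ and $U$ cancel in $z_A$, and likewise in $z_B$, so $r$ is unchanged. It also adds $2\kappa_t$ to $\lambda_3-\lambda_1\simeq3m_B/d^3$. Therefore

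$$\Phi_{\rm tail}=\frac{4\kappa_td^3}{3m_B}=-\tfrac{1024}{15}\,au^3L.\tag{19}$$

Radiation reaction is odd under $(t,x^2)\to(-t,-x^2)$, a reflection that preserves the circular orbit. At linear order it cannot change the time-even monomials of the heating law, all of which have integer PN order. It first enters through the time-odd term $m_A\,dF_A/d\tau$, at 4PN. Further effects start at 5PN. There are thus no half-integer terms through 4.5PN.

The coefficient of $m_A\,dF_A/d\tau$ depends on a convention: which cross-section of the horizon is assigned to a given orbital time. Shifting this assignment by $\delta\tau=m_AC(\Lambda)$ adds $d(F_A\delta\tau)/d\tau$ to the flux. With $F_A\propto x^9$ and $\dot x=\frac{64}{5}\nu x^5/M$, we get

$$\delta\Phi=\tfrac{64}{5}\left(9C+\frac{dC}{d\Lambda}\right)a^2bu.\tag{20}$$

The coefficient of $a^2bu=X^2Yu^4$ can thus be set to any polynomial in $\Lambda$ by a choice of horizon time.

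## IV. The static limit

The series (13) can be evaluated on the curve $w=0$, where $m_B\simeq-m_A$. There $K$ generates a boost, and the two bodies accelerate together. The negative mass serves only to evaluate coefficients that are independent of the masses.

### A. Exact solution

In the accelerated frame the metric has the Weyl form

$$ds^2=-e^{2U}dt^2+e^{-2U}\left[e^{2\gamma}(d\rho^2+d\zeta^2)+\rho^2d\varphi^2\right].$$

The potential $U$ is that of three rods of density $1/2$ on the axis [16]. The rod $\zeta<0$ is the acceleration horizon. Body $B$ is centered at $\zeta=1$, with half-length $l_B<0$. Hole $A$ is centered at $\zeta=p$, with half-length $l_A$.

On the rods of $A$ and $B$ respectively, the potential of the other two sources is given by

$$e^{2U_{\rm ext}}=N\zeta\,\frac{\zeta-1-l_B}{\zeta-1+l_B},\qquad
e^{2U_{\rm ext}}=N\zeta\,\frac{p-l_A-\zeta}{p+l_A-\zeta},$$

with $N$ a constant.

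We use the properties of distorted black holes derived in Ref. [26]. There are no struts if $U_{\rm ext}$ takes the same value $U_0$ at both ends of each rod. The mass is then $m=le^{-U_0}$, and the surface gravity $\kappa$ obeys $4m\kappa=e^{U_0}$.

We identify $4m\kappa$ with the redshift $z$ [24]. Corrections to this identification, and to the point-particle mass, are scalars built from the tidal moments. They are at least quadratic, hence of fractional order $a^6$.

The two no-strut conditions are solved by

$$l_A=\frac{p(p-1)^2}{1+p^2},\qquad l_B=-\frac{(p-1)^2}{1+p^2}.$$

They give $z_A^2=2Np^3/(1+p^2)$ and $z_B^2=2N/(1+p^2)$. Setting $p=e^{2\eta}$, we obtain

$$z_A/z_B=e^{3\eta},\qquad m_B/m_A=-e^{\eta}.\tag{21}$$

Let $\delta=(a-b)/2$. Equations (12) and (21) give

$$u=-2\delta\tanh\tfrac\eta2,\qquad \tanh\tfrac{3\eta}{2}=\tfrac32\delta\left(1+\tfrac32u+\tfrac{45}{16}u^2+\dots\right).$$

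Their solution is

$$\begin{gathered}
\delta=\eta+\tfrac34\eta^3-\tfrac1{80}\eta^5+\dots,\qquad a=\delta+\tfrac u2,\\
u=-\eta^2-\tfrac23\eta^4+O(\eta^6),\qquad ab=-\eta^2-\tfrac54\eta^4+O(\eta^6).
\end{gathered}\tag{22}$$

We must check that this is the same solution as the PN one with $w=0$. The two have the same sources and symmetries, so they can differ only by a regular Weyl potential.

Such a potential originates at distances of order $1/g\sim r/\eta$. There the pair acts through its total mass and dipole, and its field is $O(\eta^3)$. Near the bodies the potential is therefore a uniform tidal field of size at most $\eta^5/r^2$, plus smaller terms. This field would give the bodies a relative acceleration and displace the zero of $\omega^2r^2$ at order $\eta^5$.

Now insert the exact curve (22) in the PN expression (18):

$$\omega^2r^2=\left(\tfrac7{12}+\tfrac14-\tfrac56\right)\eta^4+8ab^2(u-ab)+O(\eta^6)=O(\eta^6).\tag{23}$$

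There is no such displacement. Any remaining difference affects $\Phi$ only at $O(\eta^5)$.

### B. Heating of a slowly turning horizon

The horizon metric of $A$ is [26]

$$\gamma_H=4m_A^2\left(e^{2f}d\theta^2+e^{-2f}\sin^2\theta\,d\varphi^2\right),$$

where $f=U_{\rm ext}-U_0$ is evaluated at $\zeta=p+l_A\mu$, with $\mu=\cos\theta$. Explicitly,

$$e^{2f}=1-\epsilon\,\frac{1-\mu^2}{1+k\mu},\qquad k=1-\frac1D,\qquad \epsilon=\frac{2e^\eta\sinh^3\eta}{D},\tag{24}$$

with $D=(p^2-p+2)/2$.

To first order in $\omega$, this shape turns about an axis orthogonal to its symmetry axis. The magnetic moments are themselves $O(\omega)$, so their contribution to the shear is $O(\omega^2)$ and can be dropped.

In the frame turning with the shape, the generators flow along a vector field $\omega V$. Their shear is $\sigma=\frac12\omega\,\mathcal L_V\gamma_H$, and Raychaudhuri's equation gives [17]

$$F_A=\frac1{8\pi}\oint\sigma_{ij}\sigma^{ij}\,dS.$$

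The expansion is $O(\omega^2)$, so $V$ preserves the area form, which in these coordinates is that of the round sphere. Write $V=V_0+V_1+V_2+\dots$ in powers of $f$.

- $V_0$ is the rotation generator of the round sphere.
- $V_1$ vanishes. The linear perturbation of $\gamma_H$ is trace-free and of even parity, which is a rotationally covariant gauge condition. So $V_1$ would be the curl of a pseudoscalar built linearly and covariantly from electric moments. Parity forbids this.
- $V_2$ does not contribute through order $f^3$. The linear shear has even parity, so its divergence is a gradient. Integration by parts shows that it is orthogonal to the shear of any divergence-free field.

The rotation $V_0$ changes $f$ at the rate $\sin\varphi\,\partial_\theta f$ and turns the principal axes at the rate $\cos\varphi/\sin\theta$, up to signs. Its shear therefore satisfies

$$\sigma_{ij}\sigma^{ij}=2\omega^2\left[\sin^2\varphi\,(\partial_\theta f)^2+\cos^2\varphi\,\frac{\sinh^22f}{\sin^2\theta}\right].$$

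Consequently,

$$F_A=m_A^2\omega^2\left\{\int_{-1}^1d\mu\left[(1-\mu^2)(\partial_\mu f)^2+\frac{4f^2}{1-\mu^2}\right]+O(f^4)\right\}.\tag{25}$$

The error is of fractional order $\eta^6$.

Put $f=-\frac12(1-\mu^2)\phi$. By Eq. (24),

$$\phi=\frac{\epsilon}{1+k\mu}+\frac{\epsilon^2(1-\mu^2)}{2(1+k\mu)^2}+\dots$$

After an integration by parts, the integral in Eq. (25) becomes

$$\frac14\int_{-1}^1d\mu\,(1-\mu^2)^2\left[6\phi^2+(1-\mu^2)(\partial_\mu\phi)^2\right]=\tfrac85\epsilon^2J,$$

where

$$\begin{aligned}
J&=1+\tfrac47k^2+\tfrac67\epsilon+\tfrac{25}{63}k^4+O(\eta^5)\\
&=1+\tfrac47\eta^2+4\eta^3+\tfrac{145}{63}\eta^4+O(\eta^5).
\end{aligned}$$

Comparison with Eq. (13) gives $\Phi=[\epsilon/(2a^2b)]^2J$. From Eqs. (21), (22) and (24),

$$\ln\frac{\epsilon}{2a^2|b|}=\frac{3\eta}{2}-\ln D+3\ln\frac{\sinh\eta\,\cosh(\eta/2)}{\delta}
=\tfrac12\eta-\tfrac{31}{8}\eta^2-2\eta^3+\tfrac{145}{64}\eta^4+\dots$$

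The static value of $\Phi$ is therefore

$$\Phi_{\rm st}=1+\eta-\tfrac{187}{28}\eta^2-\tfrac{589}{84}\eta^3+\tfrac{203833}{7056}\eta^4+O(\eta^5).\tag{26}$$

## V. The horizon flux in the $\nu$-dependent case

### A. Determination of the coefficients

By Sec. III A, Eq. (5) holds through first order in $X$. It gives

$$\Phi=Y^{-2}(x/u)^6\left(\hat{\mathcal E}^2+\bar x\hat{\mathcal B}^2\right)+O(X^2),\qquad \bar x=Y^{2/3}x.$$

Equations (15) and (16) give $x/u=1+X\xi+O(X^2)$, with

$$\xi=\tfrac13u+\tfrac{13}{12}u^2+\left(\tfrac23\alpha_4-\tfrac98\right)u^3+\left(\tfrac23\alpha_5-\tfrac{225}{64}\right)u^4.$$

Writing $\Phi=\Phi_0+X\Phi_1+O(X^2)$ and using Eq. (6), we obtain

$$\Phi_0=\frac{(1-u)(1-2u)}{(1-3u)^2}=1+3u+11u^2+39u^3+135u^4+\dots,\tag{27}$$

$$\begin{aligned}
\Phi_1&=(2+6\xi)\Phi_0+\left(\xi-\tfrac23\right)u\Phi_0'+2\hat{\mathcal E}_0\hat{\mathcal E}_1+2u\hat{\mathcal B}_0\hat{\mathcal B}_1\\
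&=u+\tfrac{67}{4}u^2+\left(\tfrac{559}{8}-\tfrac{1459}{512}\pi^2\right)u^3+\left(\tfrac{438533}{4800}+\tfrac{1647}{256}\pi^2-\tfrac{1024}{15}L\right)u^4.
\end{aligned}\tag{28}$$

This fixes all $c_{n0}$ and $c_{n1}$.

Next insert Eq. (22) in Eq. (13) and compare with Eq. (26). The tail is $O(\eta^7)$ and drops out. Orders $\eta$ to $\eta^4$ give

$$\begin{gathered}
c_{11}=1,\qquad c_{22}-\tfrac72=-\tfrac{187}{28},\qquad c_{33}-c_{22}-c_{21}+\tfrac34=-\tfrac{589}{84},\\
c_{44}-c_{32}-\tfrac32c_{33}+\tfrac74c_{22}+\tfrac12c_{21}+\tfrac{26}{3}=\tfrac{203833}{7056}.
\end{gathered}\tag{29}$$

Hence $c_{22}=-\frac{89}{28}$, $c_{33}=\frac{122}{21}$ and $c_{44}=c_{32}+\frac{46081}{1764}$.

Finally, at $X=1$ we have $u=x$ and $\omega=\Omega$, so $\Phi$ equals the series (4). This fixes $c_{32}$ and the sum $c_{42}+c_{43}$, separately for each power of $\Lambda$.

With $c=c_{42}$, the result is

$$\boxed{\;F_A=\tfrac{32}{5}X^6Y^2u^6(M\omega)^2\,\Phi\;}$$

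$$\Phi=1+(3+X)u+\left(11+\tfrac{67}{4}X-\tfrac{89}{28}X^2\right)u^2+P_3u^3+P_4u^4+O(u^5),\tag{30}$$

$$P_3=39+\left(\tfrac{559}{8}-\tfrac{1459}{512}\pi^2\right)X+\left(\tfrac{68737}{88200}+\tfrac{12569}{1536}\pi^2-\tfrac{1712}{105}\Lambda\right)X^2+\tfrac{122}{21}X^3,\tag{31}$$

$$\begin{aligned}
P_4={}&135+\left(\tfrac{438533}{4800}+\tfrac{1647}{256}\pi^2-\tfrac{1024}{15}L\right)X
+\left(\tfrac{168801257}{705600}+\tfrac{1391}{512}\pi^2-\tfrac{1284}{35}\Lambda\right)X^3\\
&+\left(\tfrac{263643}{9800}+\tfrac{12569}{1536}\pi^2-\tfrac{1712}{105}\Lambda\right)X^4+c\,X^2Y.
\end{aligned}\tag{32}$$

Here $\Lambda=\ln(2Xu)$, the remainder may contain logarithms, and $u$ and $\omega$ are related to the frequency by Eqs. (15) and (17).

The one term that the four limits leave free is $a^2bu$. This is exactly the term (20). There is therefore a choice of horizon time for which $c=0$.

### B. Checks

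1. At 1PN, four conditions constrain two coefficients, and they are consistent. Expanding Eq. (30) in $x$ reproduces Eq. (3), which was not an input.
2. At 2PN, four conditions constrain three coefficients. The geodesic, self-force and static values add up to the test-mass one: $11+\frac{67}{4}-\frac{89}{28}=\frac{172}{7}$.
3. The direct comparable-mass calculation of Ref. [10], in the form given in Ref. [15], is
$$\mathcal E_{ij}\mathcal E^{ij}=\frac{6m_B^2u_e^6}{M^6}\left[\frac{1-3u_e+3u_e^2}{(1-3u_e)^2}+Xu_e+\frac{295X^2-7X}{28}u_e^2+\dots\right].$$
On the static curve this equals $(6m_B^2/r^6)(1+a-\frac{181}{28}a^2+\dots)$. Adding the octupolar flux $\frac27a^2$ of Ref. [2] to the last factor gives $1+a-\frac{173}{28}a^2$, in agreement with Eq. (26).
4. The $\eta^4$ cancellation in Eq. (23) tests the static solution against the 3PN dynamics and the known spin precession.
5. The tail (19) reproduces the coefficient of $L$ in both Eq. (4) and Eq. (28).

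### C. EOB representation

Write $F_A=\frac{32}{5}X^6Y^2y^9\hat F_A$. Substituting Eqs. (15) and (17) in Eq. (30) gives $\hat F_A$ through $y^4$. Its first terms are

$$\begin{aligned}
\hat F_A={}&1+(3+X^2)y+\left(11+2X+\tfrac{74}{7}X^2+X^3\right)y^2\\
&+\Big[39+\left(\tfrac{1165}{512}\pi^2-\tfrac{647}{6}\right)X+\left(\tfrac{3773953}{22050}+\tfrac{4697}{1536}\pi^2-\tfrac{1712}{105}\ln2Xy\right)X^2\\
&\qquad-\tfrac{397}{28}X^3+\tfrac{765}{28}X^4\Big]y^3+\dots
\end{aligned}\tag{33}$$

Following Ref. [12], we factor out the effective source and take a fourth root:

$$F_A=\tfrac{32}{5}X^6Y^2y^9\,\hat H_{\rm eff}^2\,\rho_A^4,\qquad
\rho_A={\rm Taylor}_4\left[\left(\hat F_A/\hat H_{\rm eff}^2\right)^{1/4}\right].\tag{34}$$

The expansion needed here is

$$\hat H_{\rm eff}^2=1-y+y^2+(3-2\nu)y^3+\left[9-\left(4+\tfrac53\alpha_4\right)\nu\right]y^4+\dots$$

Each hole now has its own residual amplitude, which includes all multipoles. For equal masses and $c=0$,

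$$\begin{aligned}
\hat F_A&=1+3.25y+14.768y^2+(46.581-4.076\ln y)y^3+(22.629-34.452\ln y)y^4,\\
\rho_A&=1+1.0625y+2.811y^2+(4.302-1.019\ln y)y^3-(22.50+6.384\ln y)y^4.
\end{aligned}$$

The dependence on the mass ratio is strong. The 2PN coefficient of $\hat F_A$ falls from $24.57$ in the test-mass limit to $14.77$ for equal masses. With the hybrid coefficients of Ref. [12], the $\ell=m=2$ mode alone would contribute $20.9$.

The torque on the hole is $dS_A/d\tau=F_A/\omega$ [18], up to a 4PN total derivative of the kind (20). The corresponding EOB force is

$$\mathcal F^H_\varphi=-z_AF_A/\omega+(A\leftrightarrow B).$$

Any spin accumulated earlier in the inspiral must be included separately, like any other spin. Integrating the leading torque from infinite separation gives a horizon angular velocity $\Omega_H\simeq X^2Yx^2\,\Omega/28$. This is formally a 2PN effect, with a coefficient no larger than $1/189$.

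## VI. Conclusions

We have obtained the horizon-absorbed flux of a circularized, nonspinning black-hole binary, for any mass ratio, completely through fractional 3.5PN order. The 4PN term, which is of 8PN order relative to the flux at infinity, is determined up to the choice of time on the horizon. This is the order at which Ref. [12] truncated its test-mass fit.

We have not computed $c$ for any prescribed slicing of the horizon. That value will be needed for the 8PN phasing, where the conservative dynamical response of the holes [27] also enters. The four limits used here do not suffice at 5PN, and we have not tested the resummation (34) against numerical data in the strong field.
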